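\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\PExp}{PExp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\opk}{\mathrm{op}K}
\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\Oc{\mathcal{O}}
\def\bT{\mathbf{T}}\def\bV{\mathbf{V}}\def\bK{\mathbf{K}}\def\Pc{\mathcal{P}}
\def\pf{\noindent{\sl Proof:} }

\title{Grothendieck weights and Euler characteristics of perfect complexes}
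\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euler characteristics of a perfect complex along the orbit closures of a complete toric variety form a Grothendieck weight. Anderson and Payne proved that every weight on a threefold arises in this way. We show that this is false in higher dimension. Weights modulo those of perfect complexes form a finite group, and every finite abelian group embeds in it for some simplicial projective toric variety. Finiteness holds for all fans with full-dimensional convex support, with an exponent bounded in terms of the dimension. We give applications to modules of finite projective dimension and to sch\"on subvarieties.
\end{abstract}

\addtocounter{section}{1}
\section*{Introduction}

Let $X$ be the complex toric variety of a fan $\Delta$. Shah \cite{Sh} introduced the \emph{Grothendieck weights} $\GW(\Delta)$, the $K$-theoretic counterpart of the Minkowski weights of Fulton and Sturmfels \cite{FS}. They are the functions $\Delta\to\ZZ$ obtained by evaluating a linear form on $K_\circ(X)$ at the structure sheaves of orbit closures. For complete $X$ they describe the operational $K$-theory of Anderson and Payne \cite{AP}. Wang has recently developed them for permutohedral varieties and matroids \cite{Wa1,Wa2}.

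The basic example is $\alpha\mapsto\chi(E|_{V(\alpha)})$, for $E$ a vector bundle or a perfect complex. The Grothendieck group of such objects can be uncountable when $X$ is singular, whereas $\GW(\Delta)$ is cut out by finitely many linear equations. So it is natural to ask whether these equations are the only constraints: \emph{is every Grothendieck weight an Euler characteristic?}

For complete threefolds the answer is yes \cite[Theorem 1.4]{AP}. This is how Anderson and Payne produce nontrivial perfect complexes on such varieties, and a statement of the same kind underlies Shah's example of a vector bundle with no finite equivariant resolution. With rational coefficients the answer is yes for complete simplicial varieties, by Brion and Vergne \cite{BV}. Totaro's description of Chow cohomology \cite{To1} suggests the same for all complete fans. To our knowledge, the integral question has been open in higher dimension.

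The question also has a local form. For an affine toric variety it asks for the possible intersection multiplicities of modules of finite length and finite projective dimension. The first surprising example is due to Dutta, Hochster and McLaughlin \cite{DHM}. Roberts and Srinivas \cite{RS} and Kurano \cite{Ku} treat cones over smooth projective varieties, with rational coefficients.

We answer both forms of the question. Let $Q(\Delta)$ be the quotient of $\GW(\Delta)$ by the weights of perfect complexes with complete support. We prove:
\begin{itemize}
\item every finite abelian group embeds in $Q(\Delta)$ for some simplicial projective fan, so the theorem of Anderson and Payne does not extend to all dimensions, even after multiplying by a fixed integer or inverting finitely many primes (Theorem \ref{thm:main});
\item if $\Delta$ has convex support of full dimension $n$, then $Q(\Delta)$ is killed by an integer $D_n$ which depends only on $n$ and has no prime factor larger than $n$ (Theorem \ref{thm:bound});
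\item on any toric singularity, $D_n$ times any weight is given, on the nonzero cones, by the intersection multiplicities of a module of finite length and finite projective dimension (Corollary \ref{cor:modules});
\item every finite abelian group also embeds in $Q(\Delta)$ for an affine toric variety (Corollary \ref{cor:affine}).
\end{itemize}

The upper bound comes from gluing the trivial line bundle along characters, in the stable homotopy category. The use of the units on the affine charts is related to the splitting of $K\to KH$ in \cite{CHWW}, and separating degrees by the power maps of the torus is an idea taken from \cite{To1}. The counterexamples come from homology classes of finite groups which do not lift to $K$-homology. Such classes go back to Thom's solution of Steenrod's problem \cite{Th}. We turn them into piecewise exponential functions, and then into nonequivariant weights using the algebraic Borel construction of \cite{To2}.

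Our examples have very large dimension. We do not determine the first dimension in which $Q(\Delta)$ can be nonzero, or the best value of $D_n$. On a nonprojective variety our construction produces perfect complexes, and we make no claim about vector bundles there.

\subsection*{Notation and Conventions}

We work over $\CC$ and use the notation of \cite{F93,Sh}. The torus $T$ has character lattice $M$ and cocharacter lattice $N$, of rank $n$. We write $\alpha\prec\beta$ if $\alpha$ is a face of $\beta$, allowing equality, and $\Delta^{(k)}$ for the cones of codimension $k$. A cone $\alpha$ has an affine chart $U_\alpha$ and an orbit closure $V(\alpha)$. Its lattice points span $N^\alpha\subset N$, and we put $N_\alpha=N/N^\alpha$ and $M_\alpha=\alpha^\perp\cap M$. The subtorus $T^\alpha$ with cocharacter lattice $N^\alpha$ fixes $V(\alpha)$ pointwise. If $\alpha$ is a facet of $\beta$, then $v_{\beta,\alpha}\in N_\alpha$ is the primitive generator of the image of $\beta$.

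The Grothendieck groups of coherent sheaves and of perfect complexes are $K_\circ(X)$ and $K^\circ(X)$. For projective $X$ the latter is the Grothendieck group of vector bundles. We write $\bK(X)$ for the nonconnective algebraic $K$-theory spectrum, and $KU$ for complex topological $K$-theory.

\section{Background on perfect complexes and their weights}

We use the following results of Thomason and Trobaugh \cite[Sections 7 and 8]{TT}. First, $\bK$ satisfies Zariski descent, so
\[
\bK(X)\simeq\holim_{\alpha\in\Delta}\bK(U_\alpha),\qquad \pi_0\bK(X)=K^\circ(X).
\]
Second, if $Z\subset X$ is closed, then a class in $K^\circ(X)$ which vanishes on $X\smallsetminus Z$ is the class of a perfect complex supported on $Z$.

From \cite[Theorems 1.2, 1.3 and 1.6]{AP} we use three isomorphisms. For smooth $X$ we have $K^\circ(X)\cong\opk^\circ(X)$. For complete toric $X$, taking Euler characteristics gives $\opk^\circ(X)\cong\Hom(K_\circ(X),\ZZ)=\GW(\Delta)$. For any toric $X$, restriction to orbits identifies $\opk^\circ_T(X)$ with the ring $\PExp(\Delta)$ of piecewise exponential functions. Such a function is a family of virtual characters of the tori $T^\alpha$, compatible with restriction to faces.

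\begin{Defi}
Let $\xi$ be a perfect complex on $X$ with complete support. Its \emph{weight} is $g_\xi(\alpha)=\chi(\xi\otimes^L\Oc_{V(\alpha)})$. We write $Q(\Delta)$, or $Q(X)$, for the quotient of $\GW(\Delta)$ by the subgroup of all $g_\xi$.
\end{Defi}

For complete $X$, the group $Q(X)$ is the cokernel of $K^\circ(X)\to\opk^\circ(X)$. In particular it is contravariant for morphisms of complete toric varieties.

Let $I_k\subset\GW(\Delta)$ consist of the weights which vanish on cones of codimension less than $k$. The next lemma is noted in \cite[Section 5]{Sh}.

\begin{lem}\label{lem:balanced}
If $g\in I_k$ and $\alpha\in\Delta^{(k+1)}$, then $\sum_\beta g(\beta)v_{\beta,\alpha}=0$, where $\beta$ runs over the cones of $\Delta^{(k)}$ containing $\alpha$.
\end{lem}
\pf Let $F_\bullet$ be the filtration of $K_\circ(X)$ by dimension of support. The maps $A_j(X)\to F_j/F_{j-1}$ are surjective, and Chow groups are generated by orbit closures. Hence $g$ kills $F_{k-1}$ and induces a linear form on $A_k(X)$. Apply this form to the divisor on $V(\alpha)$ of each character in $M_\alpha$. \qed

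\section{Building perfect complexes from weights}

In this section the support $|\Delta|$ is a convex cone of dimension $n$. We choose a complete fan $\overline\Delta\supset\Delta$, which exists by \cite{Su}, and call its toric variety $\overline X$.

For $\alpha\in\overline\Delta$ put $\bT(\alpha)=\Sigma^\infty_+BM_\alpha$, the suspension spectrum of a real torus with a disjoint base point. For $\alpha\prec\beta$, the inclusion $M_\beta\subset M_\alpha$ gives a map $\bT(\beta)\to\bT(\alpha)$. Characters in $M_\alpha$ are automorphisms of the trivial line bundle on $U_\alpha$. This gives maps $\bT(\alpha)\to\bK(U_\alpha)$, natural in $\alpha$.

Let $\bT^k$ be the diagram which agrees with $\bT$ on the cones of $\Delta$ of codimension at least $k$, and is zero on the other cones of $\overline\Delta$. Put $\bV^k=\holim_{\overline\Delta}\bT^k$. We obtain maps
\[
0=\bV^{n+1}\to\bV^n\to\cdots\to\bV^0\to\bK(\overline X).
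\]
For $y\in\pi_0\bV^k$, we write $\xi(y)$ for its image in $K^\circ(\overline X)$.

We first compute the successive cofibers. For a cone $\alpha$ in a fan $\Sigma$, let $D_\alpha$ be the order complex of the cones containing $\alpha$, and $\partial D_\alpha$ that of the cones containing it strictly. The diagram on $\Sigma$ with value $\bT(\alpha)$ at $\alpha$ and zero elsewhere is the fiber of the map between the constant diagrams on these two posets, extended by zero. Its homotopy limit is therefore
\begin{equation}\label{eq:sky}
\Map(D_\alpha/\partial D_\alpha,\bT(\alpha)).
\end{equation}
If $\Sigma$ is complete, then $D_\alpha/\partial D_\alpha$ is the one-point compactification $S^\alpha$ of $N_\alpha\otimes\RR$. Thus
\[
\bV^k/\bV^{k+1}\simeq\bigoplus_{\alpha\in\Delta^{(k)}}\Map(S^\alpha,\bT(\alpha)).
\]

A torus is stably a wedge of spheres. So the Hurewicz map gives
\begin{equation}\label{eq:groups}
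\pi_{-i}\Map(S^\alpha,\bT(\alpha))/\text{torsion}\;\cong\;\Lambda^{k-i}M_\alpha\otimes\widetilde H^k(S^\alpha)\;\cong\;\Lambda^iN_\alpha,
\end{equation}
where we identify $\widetilde H^k(S^\alpha)$ with $\Lambda^kN_\alpha$ through orientations. For $i=1$, the torsion is killed by the product $e_n$ of the orders of the stable stems $\pi^s_1,\ldots,\pi^s_{n-1}$. By Serre \cite{Se} these groups are finite, and $\pi_j^s$ has no $\ell$-torsion for $0<j<2\ell-3$. Hence $e_n$ has no prime factor larger than $n$.

Taking $i=0$ in \eqref{eq:groups}, an element $y$ of $\pi_0(\bV^k/\bV^l)$ with $l>k$ determines a function $c_y:\Delta^{(k)}\to\ZZ$. We call it the \emph{leading term} of $y$.

\begin{lem}\label{lem:support}
For $y\in\pi_0\bV^k$, the class $\xi(y)$ is represented by a perfect complex whose support is complete and contained in $X$.
\end{lem}
\pf Let $\Delta'\subset\overline\Delta$ be the subfan of cones which miss the interior of $|\Delta|$. All other cones lie in $\Delta$, so $Z=\overline X\smallsetminus X(\Delta')$ is a complete subset of $X$. It suffices to show that $\xi(y)$ vanishes on $X(\Delta')$, and for this it suffices to show that $\holim_{\Delta'}\bT^k=0$.

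By \eqref{eq:sky}, we need only check that $\partial D_\alpha$, formed in $\Delta'$, is contractible for each $\alpha\in\Delta\cap\Delta'$. Such a cone lies in a supporting hyperplane of $|\Delta|$. The image of $|\Delta|$ in $N_\alpha\otimes\RR$ is therefore a full-dimensional convex cone other than the whole space. The complex $\partial D_\alpha$ is the complement of its interior in the unit sphere. If $w$ is an interior point, then flowing in the direction $-w$ and rescaling contracts this complement. \qed

\begin{lem}\label{lem:leading}
There are signs $\epsilon_k$, depending only on $k$, with the following property. For $y\in\pi_0\bV^k$, the weight of $\xi(y)$ lies in $I_k$ and equals $\epsilon_kc_y$ on $\Delta^{(k)}$.
\end{lem}
\pf By Lemma \ref{lem:support}, we may compute Euler characteristics on the orbit closures in $\overline X$. The chart $U_\beta$ meets $V(\alpha)$ only if $\alpha\prec\beta$. Hence the map $\bV^k\to\bK(V(\alpha))$ factors through the homotopy limit of $\bT^k$ over the cones containing $\alpha$. This limit is zero if $\alpha$ has codimension less than $k$. It is $\Map(S^\alpha,\bT(\alpha))$ if $\alpha\in\Delta^{(k)}$.

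Replacing $X$ by the complete variety $V(\alpha)$, we are reduced to a complete fan of dimension $k$ and the homomorphism
\[
\pi_0\Map(S^{\{0\}},\bT(\{0\}))\to K^\circ(X)\xrightarrow{\ \chi\ }\ZZ.
\]
It kills torsion, so by \eqref{eq:groups} it is multiplication by an integer.

This integer is unchanged by a refinement $f:X'\to X$. Indeed, the first map commutes with $f^*$, because the induced map on posets of nonzero cones is homotopic to the identity of the unit sphere. The second commutes with $f^*$ because $Rf_*\Oc_{X'}=\Oc_X$. Any two complete fans have a common refinement, so we may take $X=(\PP^1)^k$, with coordinates $t_1,\ldots,t_k$.

The top cell of $BM$ maps to the product $\{t_1,\ldots,t_k\}\in K_k(T)$. The map $K_k(T)\to K^\circ(X)$ is the composite of the $k$ Mayer--Vietoris boundaries for the standard covers of the factors. On $\PP^1$ the boundary of $\{t\}$ is $\pm(1-[\Oc(-1)])$, which up to sign is the class of a point. Each boundary is linear over the $K$-theory of the other factors. So we obtain the class of a point of $X$ up to sign, and its Euler characteristic is $\pm1$. \qed

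\begin{lem}\label{lem:boundary}
Modulo torsion, the boundary map $\pi_0(\bV^k/\bV^{k+1})\to\pi_{-1}(\bV^{k+1}/\bV^{k+2})$ sends a function $c$ to $\pm\big(\sum_\beta c(\beta)v_{\beta,\alpha}\big)_{\alpha\in\Delta^{(k+1)}}$, with a sign depending only on $k$.
\end{lem}
\pf The component from $\beta$ to $\alpha$ vanishes unless $\alpha$ is a facet of $\beta$. In that case it is the inclusion $\Lambda^kM_\beta\to\Lambda^kM_\alpha$, tensored with the cellular coboundary from $D_\beta$ to $D_\alpha$. Extend $v_0=v_{\beta,\alpha}$ to a basis $v_0,\ldots,v_k$ of $N_\alpha$, with dual basis $u_0,\ldots,u_k$. The generator at $\beta$ is $u_1\wedge\cdots\wedge u_k\otimes v_1\wedge\cdots\wedge v_k$. Since $v_0$ points out of $D_\alpha$ along $D_\beta$, its image is $u_1\wedge\cdots\wedge u_k\otimes v_0\wedge\cdots\wedge v_k$, up to a universal sign. Under \eqref{eq:groups} this is $v_0$, again up to a universal sign. \qed

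\medskip
We can now bound the denominators.

\begin{thm}\label{thm:bound}
For every $n$ there is a positive integer $D_n$, with no prime factor larger than $n$, which kills $Q(\Delta)$ for every fan with convex support of full dimension $n$. In particular $Q(\Delta)$ is finite.
\end{thm}
\pf Fix $m\geq2$. Multiplication by $m$ on $M$ induces compatible endomorphisms $[m]$ of the spectra $\bV^k$. On the group \eqref{eq:groups} it acts by $m^{k-i}$.

Let $g\in I_k$, and choose $y_{k+1}\in\pi_0(\bV^k/\bV^{k+1})$ with leading term $\epsilon_kg|_{\Delta^{(k)}}$. For $l=k+1,\ldots,n$, we lift a modification of $y_l\in\pi_0(\bV^k/\bV^l)$ to an element $y_{l+1}\in\pi_0(\bV^k/\bV^{l+1})$. The obstruction to lifting lies in $\pi_{-1}(\bV^l/\bV^{l+1})$.

For $l=k+1$ the obstruction is torsion, by Lemmas \ref{lem:balanced} and \ref{lem:boundary}. So $e_ny_l$ lifts. For $l>k+1$, the obstruction for $(m^{l-1}-[m])y_l$ is torsion, so $e_n(m^{l-1}-[m])y_l$ lifts. This step multiplies the leading term by $e_n(m^{l-1}-m^k)$.

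We end with $y\in\pi_0\bV^k$ whose leading term has been multiplied by
\[
a_k(m)=e_n^{\,n-k}\prod_{l=k+2}^{n}(m^{l-1}-m^k).
\]
By Lemmas \ref{lem:support} and \ref{lem:leading}, $a_k(m)g$ differs from the weight of a perfect complex with complete support by an element of $I_{k+1}$. Since $I_0=\GW(\Delta)$ and $I_{n+1}=0$, the product $\prod_ka_k(m)$ kills $Q(\Delta)$.

Let $D_n$ be the greatest common divisor of these products over all $m\geq 2$. If $\ell>n$ is prime and $m$ is a primitive root modulo $\ell$, then $\ell$ divides none of the factors. Finally, $\GW(\Delta)$ is finitely generated, so $Q(\Delta)$ is finite. \qed

\section{An obstruction from finite groups}

This section is purely topological. We find virtual representations of a finite abelian group which vanish on each member of a family of subgroups, but not on the space obtained by gluing their classifying spaces.

Fix a power $q$ of a prime $p$ and an integer $s\geq1$. Put
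\[
\Gamma=(\ZZ/q)^2,\qquad j=s+q^2,\qquad d=2j-1,\qquad [d]=\{0,\ldots,d\}.
\]
We use Atiyah's completion theorem \cite{At} in the following form. For a finite $p$-group $G$, the group $\widetilde{KU}{}^0(BG)$ is the $p$-adic completion of the augmentation ideal of the representation ring $R(G)$, and $KU^1(BG)=0$. So if $KU_p$ denotes $p$-completed $K$-theory, then $KU_p^0(BG)=R(G)\otimes\ZZ_p$ and $KU_p^1(BG)=0$.

\begin{lem}\label{lem:cycles}
Let $E\subset H_d(B\Gamma)$ be the subgroup of permanent cycles in the Atiyah--Hirzebruch spectral sequence for $KU_*(B\Gamma)$. Then $H_d(B\Gamma)/E$ surjects onto $(\ZZ/q)^s$.
\end{lem}
\pf By the K\"unneth formula, $H_d(B\Gamma)\cong(\ZZ/q)^{j+1}$, and the homology in positive even degrees is generated by products of two lens spaces. These are stably almost complex manifolds, so all classes of even degree are permanent cycles. Differentials change the parity of the degree, so no class of odd degree is hit. Thus $E$ is a subquotient of $KU_1(B\Gamma)$.

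The reduced $K$-homology of $B\Gamma$ is torsion. By the universal coefficient theorem \cite{Yo}, the Pontryagin dual of $KU_1(B\Gamma)$ is $\widetilde{KU}{}^0(B\Gamma)\cong\ZZ_p^{q^2-1}$. It follows that $E$ is generated by at most $q^2-1$ elements. The Smith normal form now shows that $(\ZZ/q)^{j+1}/E$ surjects onto $(\ZZ/q)^{j+2-q^2}$. \qed

\medskip
For $S\subset[d]$, let $A_S$ be the quotient of $\Gamma^S$ by the diagonal action of $\Gamma$. In particular $A_\emptyset=0$. Write $A=A_{[d]}$. The projections $A\to A_S$ are surjective, so the groups $G_S=\Hom(A_S,\CC^*)$ are subgroups of $G=\Hom(A,\CC^*)$. We have $R(G_S)=\ZZ[A_S]$.

Let $C$ be the quotient of the join of $d+1$ copies of $\Gamma$ by the diagonal action. Its simplices are the pairs $(S,a)$ with $S\neq\emptyset$ and $a\in A_S$. Therefore
\[
Z:=H_d(C)=\{z\in\ZZ[A] : z\text{ maps to zero in }\ZZ[A_S]\text{ for all }S\subsetneq[d]\}.
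\]
The join is $(d-1)$-connected and the action is free, so $Z\to H_d(B\Gamma)$ is onto. Composing with Lemma \ref{lem:cycles}, we fix a surjection
\[
\theta:Z\to(\ZZ/q)^s
\]
which kills the image of the edge map $\widetilde{KU}_d(C)\to H_d(C)$.

Finally, put $W=\hocolim_{S\subsetneq[d]}BG_S$. It has a CW model with finite skeleta $W^m$, and it maps to $BG$. An element $z\in Z\subset R(G)$ thus determines a $K$-theory class on $W$.

\begin{prop}\label{prop:obstruction}
There is an integer $m$ such that $\theta(z)=0$ whenever $z\in Z$ has trivial class in $KU^0(W^m)$.
\end{prop}
\pf Extend $\theta$ to $Z\otimes\ZZ_p$. We first show that it kills every element $z$ whose class in $KU_p^0(W)$ is trivial.

Evaluation of characters gives maps $A_S\to\Map(BG_S,B\CC^*)$, natural in $S$. Using the tautological line bundle on $B\CC^*$, we get a map of $(d+1)$-cubes of spectra
\[
KU_p\wedge(A_S)_+\longrightarrow\Map((BG_S)_+,KU_p).
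\]
By Atiyah's theorem it is an equivalence at each vertex. The total fiber of the right-hand cube is the fiber of restriction from $BG$ to $W$. So $z$ lifts to $\pi_0$ of the total fiber of the left-hand cube.

That total fiber is the $(d+1)$-fold desuspension of the total cofiber. Since $\hocolim_{S\neq\emptyset}A_S$ is the barycentric subdivision of $C$, and $A_\emptyset$ is a point, it is $\Sigma^{-d}KU_p\wedge C$. Its map to the initial vertex $KU_p\wedge A_+$ collapses the $(d-1)$-skeleton of $C$. Hence $z$ lies in the image of $\widetilde{KU}_d(C)\otimes\ZZ_p$, and $\theta(z)=0$.

Now let $Z_m$ be the kernel of $Z\otimes\ZZ_p\to KU_p^0(W^m)$. The groups $KU_p^*(W^m)$ are finitely generated over $\ZZ_p$, so there is no $\lim^1$ term, and $KU_p^0(W)=\lim_m KU_p^0(W^m)$. Thus the intersection of the decreasing compact subgroups $Z_m$ lies in the open subgroup $\ker\theta$. One of them must already lie there. \qed

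\section{Weights which are not Euler characteristics}

We keep the notation of the last section. We will construct a toric variety with an action of $G$, and an equivariant operational class which restricts to $z$ at one fixed point and to $0$ at another. The fixed loci of the subgroups $G_S$ will connect these two points.

Let $\Pc$ be the poset of all proper subsets of $[d]$, including the empty set, together with two incomparable elements $+$ and $-$ placed above them. Put $A_\pm=A$ and $G_\pm=G$. Set
\[
J=\{(x,a):x\in\Pc,\ a\in A_x\},\qquad N=\ZZ^A\oplus\ZZ^J,\qquad v_{x,a}=(\mathbf 1_a,\ q\,e_{x,a}).
\]
Here $\mathbf 1_a$ is the indicator function of the fiber of $A\to A_x$ over $a$, and the $e_{x,a}$ are the standard basis vectors of $\ZZ^J$. The vectors $v_{x,a}$ are linearly independent. We call $x$ the \emph{type} of $v_{x,a}$.

For a chain $c$ in $\Pc$, let $\alpha_c$ be the cone spanned by all the $v_{x,a}$ with type in $c$. Let $\Omega$ be the fan formed by these cones and their faces. All of them are faces of one simplicial cone, so $\Omega$ is contained in a complete fan with $n+1$ rays, which is simplicial and projective. Lemma \ref{lem:completion} then gives a simplicial projective fan $\Delta\supset\Omega$ and an additive extension map $\PExp(\Omega)\to\PExp(\Delta)$. Let $X=X(\Delta)$.

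We embed $G$ in $T=(\CC^*)^A\times(\CC^*)^J$ by $\gamma\mapsto((\gamma(a))_{a\in A},1)$.

\begin{lem}\label{lem:fix}
For $x\in\Pc$ we have $G_x\subset T^{\alpha_{\{x\}}}$. In particular, $G_x$ fixes $V(\alpha_c)$ pointwise whenever $x\in c$.
\end{lem}
\pf Let $\gamma\in G_x$. Evaluate the one-parameter subgroup $v_{x,a}$ at $\gamma(a)$, and multiply over $a\in A_x$. Since $\gamma(a)^q=1$, the result is the image of $\gamma$ in $T$. \qed

\medskip
Choose $T$-fixed points $y_\pm\in V(\alpha_{\{\pm\}})$.

\begin{lem}\label{lem:pexp}
There is a homomorphism $Z\to\opk^\circ_T(X)$, written $z\mapsto\phi_z$, such that the restriction of $\phi_z|_{y_+}$ to $G$ is $z$, and the restriction of $\phi_z|_{y_-}$ to $G$ is $0$.
\end{lem}
\pf For $a\in A$, let $u_a\in M$ be the $a$-th coordinate on $\ZZ^A$. Put $f_z=\sum_az(a)e^{u_a}$. Assign $f_z$ to each cone of $\Omega$ having a ray of type $+$, and assign $0$ to all other cones.

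No cone has rays of both types $+$ and $-$. So for compatibility we must check that $f_z$ vanishes on each cone with no ray of either type. The types in such a cone are all contained in some $S\subsetneq[d]$. On its span, $u_a$ depends only on the image of $a$ in $A_S$. Since $z$ maps to zero in $\ZZ[A_S]$, the function $f_z$ vanishes there.

We have defined an element of $\PExp(\Omega)$, and we let $\phi_z$ be its extension to $\Delta$. The restriction of $\phi_z|_{y_+}$ to $T^{\alpha_{\{+\}}}$ is $f_z$, and that of $\phi_z|_{y_-}$ to $T^{\alpha_{\{-\}}}$ is $0$. Both tori contain $G$ by Lemma \ref{lem:fix}, and $f_z|_G=z$. \qed

\medskip
Let $ET=(\CC^\infty\smallsetminus0)^n$ and $X_T=ET\times^TX$. The points $y_\pm$ give sections $s_\pm:BT\to X_T$. Write $\kappa$ for the composite $W\to BG\to BT$.

\begin{lem}\label{lem:homotopy}
The maps $s_+\kappa$ and $s_-\kappa$ are homotopic.
\end{lem}
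\pf Let $P$ be a polytope with normal fan $\Delta$. The moment map identifies $P$ with the nonnegative part of $X$, and under this identification the face $F_\alpha$ dual to $\alpha$ lies in $V(\alpha)$ \cite[Section 4.2]{F93}. For each nonempty chain $c$ choose a point of $F_{\alpha_c}$, taking $y_\pm$ for $c=\{\pm\}$. Extend linearly over the barycentric subdivision of the order complex of $\Pc$. This gives a map $h:|\Pc|\to P\subset X$.

The simplex $|c|$ is covered by smaller simplices indexed by flags $c_0\subset\cdots\subset c_l\subset c$. Each of these is mapped into $F_{\alpha_{c_0}}$. By Lemma \ref{lem:fix}, $h(|c|)$ is therefore fixed by $G_{\min c}$.

Use $ET/G_x$ as a model for $BG_x$. Then $\hocolim_{x\in\Pc}BG_x$ is glued from the spaces $|c|\times ET/G_{\min c}$, and the formula $(t,[e])\mapsto[e,h(t)]$ defines a map from it to $X_T$. This homotopy colimit is the double mapping cylinder of $BG\leftarrow W\to BG$. On its two ends our map is induced by $s_+$ and $s_-$, so it gives the required homotopy. \qed

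\begin{thm}\label{thm:main}
Every finite abelian group embeds in $Q(Y)$ for some simplicial projective toric variety $Y$. In particular, the map $K^\circ(Y)\to\opk^\circ(Y)$ need not be surjective.
\end{thm}
\pf We first treat the group $(\ZZ/q)^s$. Take $m$ as in Proposition \ref{prop:obstruction}, and an integer $r$ with $2r>m$. Put
\[
B=(\PP^r)^n\subset BT,\qquad Y=(\CC^{r+1}\smallsetminus0)^n\times^TX\subset X_T.
\]
The variety $Y$ is toric, being the quotient of a toric variety by a freely acting subtorus. It is a Zariski locally trivial bundle over $B$ with fiber $X$, so it is simplicial. An equivariant ample line bundle on $X$ induces a relatively ample one on $Y$, so it is projective.

The class $\phi_z$ induces a class $\psi_z\in\opk^\circ(Y)$, as follows. A morphism $Y'\to Y$ determines a $T$-torsor $\widetilde Y'\to Y'$ with an equivariant map to $X$. We let $\psi_z$ act on $K_\circ(Y')=K_\circ^T(\widetilde Y')$ through $\phi_z$. The compatibilities required of an operational class hold because passing to torsors preserves proper maps, flat maps and regular embeddings. By construction, $s_\pm^*\psi_z$ is the class of the virtual bundle on $B$ associated with the character $\phi_z|_{y_\pm}$.

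Suppose that $\psi_z$ is the image of some $\xi\in K^\circ(Y)$. Since $B$ is smooth, $s_\pm^*\xi$ equals that virtual bundle in $K^\circ(B)$. Since $Y$ is projective, $\xi$ is a difference of vector bundles, and so has a class in $KU^0(Y)$.

The inclusions $B\subset BT$ and $Y\subset X_T$ are $(2r+1)$-connected. Thus $\kappa|_{W^m}$ deforms to a map $\kappa':W^m\to B$. By Lemma \ref{lem:homotopy}, the maps $s_+\kappa'$ and $s_-\kappa'$ are homotopic in $Y$. Lemma \ref{lem:pexp} now gives
\[
z|_{W^m}=\kappa'^*s_+^*\xi=\kappa'^*s_-^*\xi=0\quad\text{in }KU^0(W^m).
\]
Hence $\theta(z)=0$, by Proposition \ref{prop:obstruction}.

We have shown that the kernel of the homomorphism $Z\to Q(Y)$, $z\mapsto\psi_z$, lies in $\ker\theta$. So $(\ZZ/q)^s$ is a subquotient of $Q(Y)$. The latter is a finite abelian group by Theorem \ref{thm:bound}, and therefore also has a subgroup isomorphic to $(\ZZ/q)^s$.

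This proves the theorem for $p$-groups. For a general group, take the product of the varieties obtained for its primary components. Each factor $Y_p$ is a retract of the product, so $Q(Y_p)$ is a direct summand of $Q(\prod_pY_p)$. Subgroups of coprime orders generate their direct sum, which finishes the proof. \qed

\section{Modules and sch\"on subvarieties}

Let $\sigma$ be a cone of dimension $n\geq1$, regarded as the fan of its faces. Let $R$ be the local ring of $U_\sigma$ at its fixed point, and let $R_\alpha$ be the local ring of $V(\alpha)$ there. For an $R$-module $L$ of finite length and finite projective dimension, Serre's intersection multiplicity is
\[
\chi(L,R_\alpha)=\sum_i(-1)^i\operatorname{length}\Tor_i^R(L,R_\alpha).
\]
These numbers form a Grothendieck weight. Up to the factor $D_n$, this is the only restriction on their values at nonzero cones.

\begin{cor}\label{cor:modules}
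For every $g\in\GW(\sigma)$ there is an $R$-module $L$ of finite length and finite projective dimension such that $\chi(L,R_\alpha)=D_ng(\alpha)$ for all $\alpha\neq\{0\}$.
\end{cor}
\pf By Theorem \ref{thm:bound}, $D_ng$ is the weight of a perfect complex. The proof of Lemma \ref{lem:support} shows that we may take it to be supported at the fixed point. The ring $R$ is Cohen--Macaulay. So by \cite[Proposition 2]{RS}, the Grothendieck group of such complexes is generated by modules of finite length and finite projective dimension. Write our class as $[L_1]-[L_2]$.

Choose a system of parameters $\mathbf t$ which kills $L_2$, and a surjection $(R/\mathbf t)^b\to L_2$ with kernel $L_3$. Then $[L_1\oplus L_3]=[L_1]-[L_2]+b[R/\mathbf t]$. The Koszul Euler characteristic $\chi(R/\mathbf t,R_\alpha)$ vanishes when $\dim R_\alpha<n$. Take $L=L_1\oplus L_3$. \qed

\begin{ex}
An integer relation $\sum a_\rho v_\rho=0$ among the primitive ray generators of $\sigma$ defines a linear form $[V(\rho)]\mapsto a_\rho$ on the divisor class group. Composing it with the determinant gives a weight which equals $a_\rho$ on each ray $\rho$ and vanishes on all other cones. So there is a module $L$ with $\chi(L,R_\rho)=D_na_\rho$ for all $\rho$. For the cone over a unit square this recovers, up to the factor $D_3$, the negative multiplicity of \cite{DHM}.
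\end{ex}

Denominators are also unavoidable in the local problem.

\begin{cor}\label{cor:affine}
Every finite abelian group embeds in $Q(U)$ for some affine toric variety $U$ with a fixed point.
\end{cor}
\pf Take $Y$ from Theorem \ref{thm:main}, an ample line bundle $H$ on it, and $b>\dim Y$. Let $\pi:\widetilde U\to Y$ be the total space of $(H^{-1})^{\oplus b}$. Let $f:\widetilde U\to U$ be the contraction of the zero section to a point $o$. Then $U$ is an affine toric variety.

Under the isomorphism $\pi^*:K_\circ(Y)\cong K_\circ(\widetilde U)$, pushforward along the zero section is multiplication by $(1-[H])^b$. This operator is zero, since each factor lowers the dimension of support. Hence $K_\circ(\widetilde U)\cong K_\circ(U\smallsetminus o)$. Also $K_\circ(U)\cong K_\circ(U\smallsetminus o)$, because $o$ is a principal divisor on an invariant line. So $f_*\pi^*$ is an isomorphism, and it identifies the weights of $U$ with those of $Y$.

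By the projection formula, this identification takes the weight of a perfect complex $\xi$ with complete support to the weight of $R\pi_*Lf^*\xi$. The latter complex is perfect, as one sees by extending $Lf^*\xi$ by zero to a projective bundle over $Y$. Thus the finite group $Q(U)$ surjects onto $Q(Y)$, and so contains a copy of it. \qed

\medskip
Finally, consider a sch\"on subvariety of $T$ with a tropical compactification in an invariant open subset of $X$. Its closure is complete and regularly embedded \cite[Theorem 1.4]{Te}. Its structure sheaf is therefore perfect, and the weight of this sheaf is the \emph{associated cocycle} of \cite[Section 6]{Sh}. Theorem \ref{thm:main} gives the following restriction on these cocycles, which the balancing conditions do not see.

\begin{cor}
For every integer $b\geq1$ there is a simplicial projective fan $\Delta$ and a weight $g\in\GW(\Delta)$ such that $bg$ is not an integer combination of associated cocycles of sch\"on subvarieties and vector bundles on $X(\Delta)$.
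\end{cor}
\pf Choose $\Delta$ so that $Q(\Delta)$ has an element of order $b+1$, and let $g$ represent it. \qed

\appendix
\section{Extending piecewise exponential functions}

The following lemma is a simple case of relative toric desingularization. A much more general version is due to W\l odarczyk \cite{Wl}.

\begin{lem}\label{lem:completion}
Let $\Omega$ be a subfan of a simplicial projective fan $\Delta_0$. There is a simplicial projective refinement $\Delta$ of $\Delta_0$, containing $\Omega$, for which the restriction map $\PExp(\Delta)\to\PExp(\Omega)$ has an additive section.
\end{lem}
\pf We use only star subdivisions at rays outside $|\Omega|$. These preserve $\Omega$, simpliciality and projectivity.

First subdivide, one at a time, the cones which are not in $\Omega$ although all their rays are. Each step reduces the number of such cones. Afterwards, for every cone $\beta$, the rays of $\beta$ belonging to $\Omega$ span a cone $\tau(\beta)\in\Omega$. This property persists under the later subdivisions. If $w_1,\ldots,w_k$ are the primitive generators of the other rays of $\beta$, put
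\[
\mu(\beta)=[N^\beta:N^{\tau(\beta)}+\ZZ w_1+\cdots+\ZZ w_k].
\]

Among the cones with $\mu>1$, choose $\beta$ so that $(\dim\tau(\beta),\mu(\beta))$ is lexicographically maximal, and write $\tau=\tau(\beta)$. There is a lattice point $w=t+\sum\lambda_iw_i$ with $t$ in the span of $\tau$, with $0\leq\lambda_i<1$, and with some $\lambda_i\neq0$. After adding a point of $N^\tau$, we may assume that $t$ lies in the relative interior of $\tau$. After dividing by an integer, we may assume that $w$ is primitive. Subdivide at $w$.

Any cone $\beta'$ containing $w$ contains $\tau$ and has $\mu(\beta')>1$. By maximality, $\tau(\beta')=\tau$ and $\mu(\beta')\leq\mu(\beta)$. Consider a new cone $\gamma\subset\beta'$. Either $\tau(\gamma)$ is a proper face of $\tau$, or $\gamma$ contains $\tau$ and is a face of a cone obtained from $\beta'$ by replacing some $w_i$ with $w$. In the second case $\mu(\gamma)\leq\lambda_i\mu(\beta')<\mu(\beta)$. Thus $\beta$ has been removed, and every new cone has a smaller pair. The process ends with a fan $\Delta$ on which $\mu=1$.

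Let $\varpi:|\Delta|\to|\Omega|$ be the map, linear on each cone, which fixes the rays of $\Omega$ and sends all other rays to $0$. Since $\mu=1$, it carries $N^\beta$ into $N^{\tau(\beta)}$ for each $\beta$. So $\phi\mapsto\phi\circ\varpi$ is the required section. \qed

\end{document}
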